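\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\textmd{\thesubsection.}}{3pt}{}
\titleformat{\part}[block]{\normalfont\bfseries\Large}{\partname\nobreakspace\thepart}{20pt}{}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
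\newcommand{\av}[1]{\langle #1\rangle}

\title{Pfaffian relations and sharpness for spin models:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Engelenburg, Heeney and Lis recently proved two theorems about real-valued
ferromagnets by means of a pair of coupled percolation processes. The first says that a
model obeying Pfaffian relations reduces to a planar Ising model. The second is
sharpness of the phase transition in the Ellis--Monroe--Newman class, for summable
interactions of any range. We give shorter proofs of both in their full generality.

For the first, we replace each non-Ising vertex by five copies of itself, and the
non-planarity of $K_5$ does the work of the original reduction algorithm. For the
second, we derive an inequality of Aizenman--Barsky type from the Griffiths and FKG
inequalities. Proofs of the two paths theorem and of the Simon--Lieb inequality, which
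enter these arguments, are included.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Beyond the Ising model.}
Two well-known properties of the Ising model are the subject of this note. On a planar
graph, the correlations of spins around a face are Pfaffians of two-point functions
\cite{GBK}. On a transitive graph, the susceptibility stays finite until the point where
spontaneous magnetisation appears \cite{ABF,DCT}. Both facts can be explained by the
switching lemma for random currents. No such lemma is available for a general
distribution of real spins, and one may ask what remains of them there.

\paragraph{Double cluster swapping.}
Van Engelenburg, Heeney and Lis \cite{EHL} showed that the first property essentially
characterises planar Ising models, and that the second holds throughout the class of
Ellis, Monroe and Newman \cite{EMN}. They take two independent copies $\vp,\vp'$ of the
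model, attach a random cluster configuration to each of $\vp+\vp'$ and $\vp-\vp'$, and
study the joint law of the two configurations.

\paragraph{Two shorter proofs.}
We also work with $\vp\pm\vp'$, but need much less structure.
\begin{itemize}
\item The Pfaffian theorem is proved in \cite{EHL} by a three-stage reduction algorithm.
Its hardest stage removes non-Ising boundary spins by a case analysis with repeated
uses of Menger's theorem. Here the planar graph comes from a single minimal choice in an
enlarged graph, and one argument covers non-Ising spins in the bulk and on the
boundary. No percolation is used.
\item The sharpness proof in \cite{EHL} uses a joint FKG inequality for four fields, the
GHS inequality for a boundary term, and an auxiliary measure, with a second FKG
ordering, to keep a constant away from zero. We use one cluster and apply the FKG
inequality once. There is no boundary term, and the constant is read off from a
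one-dimensional conditional density.
\end{itemize}
The theorems are those of \cite{EHL}. The two subsections on proof strategy say which
ideas we take from that paper and from elsewhere.

\section{Main results}

A \emph{reference measure} is a symmetric probability measure $\lambda\ne\delta_0$ on
$\R$. It has \emph{potential} $P$ if $\d\lambda\propto e^{-P(x)}\d x$.

\begin{assumption}\label{as:tails}
Reference measures satisfy $\int e^{\alpha x^2}\d\lambda(x)<\infty$ for all $\alpha\ge0$.
\end{assumption}

In Part \ref{part:1} this serves only to make the partition function and all moments
finite, so that part also covers the Gaussian free field.

\begin{definition}
Take a finite graph $G=(V,E)$, couplings $J_{uv}\ge0$, reference measures
$(\lambda_v)_{v\in V}$ and $\beta,h\ge0$. The \emph{spin model} $\av{\cdot}_{G,\beta,h}$ is
the probability measure on $\R^V$ proportional to
\[
\exp\Big(\beta(\vp,J\vp)_V+h\sum_{v\in V}\vp_v\Big)\prod_{v\in V}\d\lambda_v(\vp_v),
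\qquad\text{where } (\vp,J\vp)_S=\sum_{uv\in E,\ u,v\in S}J_{uv}\vp_u\vp_v .
\]
A vertex is of \emph{Ising type} if $\lambda_v=\frac12(\delta_{s_v}+\delta_{-s_v})$ for some
\emph{length} $s_v>0$. If every vertex is of Ising type, we speak of an \emph{Ising model}.
\end{definition}

We abbreviate $\vp(I)=\prod_{v\in I}\vp_v$ and $\av{F;F'}=\av{FF'}-\av F\av{F'}$.

\subsection{Pfaffian relations: setup and result.}
Fix $\beta>0$ and $h=0$, and discard the edges with $J_{uv}=0$, as in \cite{EHL}. Let
$W=\{v_1,\dots,v_n\}\subseteq V$ be an ordered set, and let $M$ be the skew-symmetric matrix
with entries $M_{ij}=\av{\vp_{v_i}\vp_{v_j}}_G$ for $i<j$. The \emph{Pfaffian relations} on
$W$ say that, for every $I\subseteq W$, the correlation $\av{\vp(I)}_G$ is the Pfaffian of the
submatrix indexed by $I$. They include
\begin{equation}\label{eq:pf}
\av{\vp_{v_i}\vp_{v_j}\vp_{v_k}\vp_{v_l}}_G=M_{ij}M_{kl}-M_{ik}M_{jl}+M_{il}M_{jk},
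\qquad i<j<k<l.
\end{equation}
For $Y\subseteq V$, the \emph{path-induced graph} $G_Y$ has vertex set $Y$, and two vertices
are adjacent in it when some path of $G$ joins them with no inner vertex in $Y$.

\begin{theorem}[\cite{EHL}]\label{thm:pf}
Suppose that $\av{\cdot}_G$ satisfies the Pfaffian relations on $W$, or just \eqref{eq:pf}.
Then there is a set $U\subseteq V$ of vertices of Ising type such that
\begin{itemize}
\item the graph $G'=G_{U\cup W}$ is planar, with all of $W$ on one face;
\item some Ising model $\sigma$ on $G'$ with nonnegative couplings has
$\av{\sigma(I)}_{G'}=\av{\vp(I)}_G$ for every $I\subseteq W$.
\end{itemize}
\end{theorem}

\begin{remark}
One may also read ``Pfaffian'' as the nonnegative square root of the determinant, which
puts an absolute value on the right of \eqref{eq:pf}. For connected $G$ this changes
nothing. Indeed, the two-point functions are positive and the left side is at least
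$M_{ik}M_{jl}$ by Griffiths' inequality, which excludes the negative sign. A disconnected
graph is then handled one component at a time.
\end{remark}

\subsection{Proof strategy.}
As in \cite{EHL}, we first show that paths with alternating ends in $W$ must meet at a
vertex of Ising type. We get this from the equality case of Ginibre's expansion
\cite{Gin}; see \cite{BK,Lis} for earlier links between such identities and connectivity.
Next we replace each non-Ising vertex by a clique of five copies. Duplicating vertices is
a familiar way to let paths share them, and here it turns our condition into the
hypothesis of the two paths theorem. That theorem, also used in \cite{EHL}, gives a
planar graph on which the rest hangs in pieces with at most three points of attachment.
The key observation is that a planar graph cannot contain all five copies of a vertex,
and this confines every non-Ising vertex, with all its edges, to a single piece. Finally
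each piece is replaced by at most three Ising spins. This last idea is from \cite{EHL},
and we carry it out by a star--triangle transformation.

\subsection{Sharpness: setup and result.}
Sharpness for the Ising and $\vp^4$ models goes back to \cite{ABF}. Panagiotis and Veitch
\cite{PV} proved it for all reference measures by extending the OSSS inequality, under the
assumption of finite range. The theorem below allows infinite range but restricts the
measure.

\begin{definition}
A reference measure is in the class $\Ec$ if it is of Ising type, or if it has a potential
\[
P(x)=\int_0^{|x|}g(y)\,\d y\quad\text{for }|x|<A,\qquad P(x)=\infty\quad\text{for }|x|\ge A,
\]
where $A\in(0,\infty]$, $g$ is convex on $[0,A)$ and $g(0)=0$.
\end{definition}

This is the class considered in \cite{EHL}, where the Ising measures appear as the only
additional weak limits; see also \cite{EN}.

Let $\Gamma$ be an infinite, locally finite, transitive graph with origin $o$ and distance
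$d$. Let $J\ge0$ be translation-invariant couplings on pairs of distinct vertices, with
$|J|=\sum_vJ_{ov}<\infty$. All vertices carry the same reference measure $\lambda$.

\begin{assumption}\label{as:limit}
For all $\beta,h\ge0$ and every potential obeying Assumption \ref{as:tails}, the measures
$\av{\cdot}_{\Lambda,\beta,h}$ converge weakly along an exhaustion $\Lambda\uparrow\Gamma$ to a
translation-invariant measure $\av{\cdot}_{\Gamma,\beta,h}$ with
$\av{\vp_o^2}_{\Gamma,\beta,h}<\infty$.
\end{assumption}

This is the standing assumption of \cite{EHL}, and for Ising spins its conclusion is
automatic. Put $\av{\cdot}^+_\beta=\lim_{h\downarrow0}\av{\cdot}_{\Gamma,\beta,h}$ and
$\chi(\beta)=\sum_x\av{\vp_o\vp_x}^+_\beta$.

\begin{theorem}[\cite{EHL}]\label{thm:sharp}
For $\lambda\in\Ec$ there is $\beta_c\in(0,\infty]$ with the following properties.
\begin{itemize}
\item If $\beta<\beta_c$, then $\chi(\beta)<\infty$. If in addition $J$ has finite range, then
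$\av{\vp_o\vp_x}^+_\beta\le C_\beta e^{-c_\beta d(o,x)}$ for some $C_\beta,c_\beta>0$.
\item There is $c>0$ such that $\chi(\beta)=\infty$ and
$\av{\vp_o}^+_\beta\ge c\,(\beta-\beta_c)/\beta$ whenever $\beta\ge\beta_c$.
\end{itemize}
\end{theorem}

\begin{remark}
The prefactor $C_\beta$ is not displayed in \cite{EHL}. After halving $c_\beta$ it can be
omitted for all distant $x$. It cannot be omitted for every $x$, since
$\av{\vp_o^2}^+_\beta$ may exceed $1$.
\end{remark}

\subsection{Proof strategy.}
From \cite{EHL}, which adapts \cite{DCT}, we keep the idea of conditioning on the ghost
cluster of $\vp+\vp'$ and comparing $\vp-\vp'$ on the complement $S$ with the free model on
$S$. We then average the Simon--Lieb inequality over this random set. The result is a
finite-volume inequality of the form found by Aizenman and Barsky for percolation
\cite{AB}. Integrated along a straight line, it shows that lowering $\beta$ by a multiple
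of the magnetisation makes the susceptibility finite. Vanneuville \cite{Van} reached a
conclusion of the same shape for percolation by a coupling.

\section{The rotation}

Let $\vp,\vp'$ be independent samples of a spin model, with joint law $\P$, and put
$\vp^\pm=(\vp\pm\vp')/2$ as in \cite{Gin}. Let $\rho_v$ be the image of
$\lambda_v\otimes\lambda_v$ under this change of variables. The maps
$(\vp_v,\vp'_v)\mapsto\pm(\vp'_v,\vp_v)$ show that $\rho_v$ is invariant under a change of sign
of either coordinate. The law of $(\vp^+,\vp^-)$ is proportional to
\begin{equation}\label{eq:rot}
\exp\Big(2\beta(\vp^+,J\vp^+)_V+2\beta(\vp^-,J\vp^-)_V+2h\sum_v\vp^+_v\Big)
\prod_v\d\rho_v(\vp^+_v,\vp^-_v).
\end{equation}
Clearly $\av{\vp_x}=\E[\vp^+_x]$. Writing a covariance as half the expected product of the
differences between the two copies gives
\begin{equation}\label{eq:cov}
\av{\vp_x;\vp_u}=2\E[\vp^-_x\vp^-_u],\qquad
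\av{\vp_x;\vp_u\vp_v}=2\E\big[\vp^-_x(\vp^-_u\vp^+_v+\vp^-_v\vp^+_u)\big].
\end{equation}

\part{Pfaffian relations}\label{part:1}

In this part $h=0$, so correlations of odd order vanish. A path may consist of a single
vertex. We write $N(X)$ for the set of \emph{neighbours} of a vertex set $X$, meaning the
vertices outside $X$ that are adjacent to it.

\section{Four spins and three spins}

\subsection{The geometric criterion.}
For vertices $a,b,c,d$, not necessarily distinct, let
\[
D(a,b,c,d)=\av{\vp_a\vp_b\vp_c\vp_d}+\av{\vp_a\vp_c}\av{\vp_b\vp_d}
-\av{\vp_a\vp_b}\av{\vp_c\vp_d}-\av{\vp_a\vp_d}\av{\vp_b\vp_c}.
\]
Thus \eqref{eq:pf} reads $D(v_i,v_j,v_k,v_l)=0$.

\begin{lemma}\label{lem:four}
We have $D(a,b,c,d)\ge0$. The inequality is strict if and only if there are a path from
$a$ to $c$ and a path from $b$ to $d$ that share no vertex of Ising type.
\end{lemma}

\begin{proof}
Multiplying out gives $D(a,b,c,d)=8\E[\vp^+_a\vp^-_b\vp^+_c\vp^-_d]$. After expanding the
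exponential in \eqref{eq:rot}, this is a positive multiple of
\[
\sum_{n^+,n^-:E\to\mathbb Z_{\ge0}}\ \prod_{e\in E}\frac{(2\beta J_e)^{n^+_e+n^-_e}}{n^+_e!\,n^-_e!}
\prod_{v\in V}\int x^{k^+_v}y^{k^-_v}\,\d\rho_v(x,y),
\]
where $k^+_v=\one_{v=a}+\one_{v=c}+\sum_{e\ni v}n^+_e$ and
$k^-_v=\one_{v=b}+\one_{v=d}+\sum_{e\ni v}n^-_e$. The expansion converges absolutely, because
by sign symmetry it is enough to check this where all coordinates are nonnegative.

The integral at $v$ vanishes unless both exponents are even, and then it is nonnegative.
If one of the two even exponents is zero, it is positive since $\lambda_v\neq\delta_0$. If
neither is zero, it vanishes exactly when $xy=(\vp_v^2-\vp_v'^2)/4$ is almost surely zero,
that is, when $v$ is of Ising type. So all terms are nonnegative, and a term is positive
precisely when all $k^\pm_v$ are even and $k^+_vk^-_v=0$ at each vertex of Ising type.

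Given two paths as in the statement, the indicators of their edge sets give a positive
term. Conversely, in a positive term, parity forces the support of $n^+$ to contain a path
from $a$ to $c$, and $k^+>0$ along it. Likewise $k^->0$ along a path from $b$ to $d$. These
two paths share no vertex of Ising type.
\end{proof}

The same expansion for one copy shows that $\av{\vp_a\vp_c}>0$ when $a$ and $c$ are
connected.

\subsection{Three spins are always Ising.}
The next lemma will be applied to subgraphs of $G$.

\begin{lemma}\label{lem:three}
Consider a spin model on a graph $H$ and a set $T$ of at most three vertices. There is an
Ising model $\sigma$ on $H_T$, with nonnegative couplings, such that
$\av{\sigma(I)}_{H_T}=\av{\vp(I)}_H$ for all $I\subseteq T$. Vertices of $T$ that were of Ising
type keep their lengths.
\end{lemma}

\begin{proof}
Components are independent, so we may assume that $H$ is connected. Only the numbers
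$c_{ij}=\av{\vp_i\vp_j}_H>0$, for distinct $i,j\in T$, have to be matched. If $T=\{1,2\}$, a
single edge does this provided $c_{12}<s_1s_2$. That is automatic when both vertices are
of Ising type, and otherwise we are free to choose a large length.

Let $T=\{1,2,3\}$. For $\{i,j,k\}=T$ put $\ell_k=(c_{ik}c_{jk}/c_{ij})^{1/2}$, so that
$c_{ij}=\ell_i\ell_j$. If $k$ is of Ising type, then $D(k,i,k,j)=2c_{ij}(s_k^2-\ell_k^2)$, and
Lemma \ref{lem:four} gives
\[
s_k>\ell_k\ \text{ if $ij$ is an edge of $H_T$},\qquad s_k=\ell_k\ \text{ otherwise}.
\]
If $k$ is not of Ising type, choose any $s_k$ obeying the same rule. The numbers
$\theta_k=\ell_k/s_k$ lie in $(0,1]$, and at most one equals $1$ because $H_T$ is connected.
Hence
\[
p(\eps)=\frac1{16}\prod_k(1+\theta_k\eps_k)+\frac1{16}\prod_k(1-\theta_k\eps_k)
=\frac18\Big(1+\sum_{i<j}\theta_i\theta_j\eps_i\eps_j\Big)
\]
is a strictly positive probability on $\{\pm1\}^3$. Under it the spins $\sigma_k=s_k\eps_k$ have
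two-point functions $c_{ij}$. Since $\log p$ is even, we can write
$p\propto\exp(\sum_{i<j}K_{ij}\eps_i\eps_j)$. The coupling $K_{12}$ has the sign of
\[
p(+,+,+)\,p(-,-,+)-p(+,-,+)\,p(-,+,+)=\tfrac1{16}\theta_1\theta_2(1-\theta_3^2).
\]
So it is positive if $12$ is an edge of $H_T$ and zero otherwise. The same holds for the
other pairs.
\end{proof}

\section{Proof of Theorem \ref{thm:pf}}

\subsection{The two paths theorem.}
A \emph{$W$-cross} is a pair of vertex-disjoint paths, from $v_i$ to $v_k$ and from $v_j$ to
$v_l$, with $i<j<k<l$. A graph is \emph{drawn in the disk} if it is embedded in a closed
disk and meets the boundary exactly in $W$, in the given cyclic order. We use the
following form of a classical theorem \cite{Sey,Tho,RS}, proved in Appendix \ref{app}.

\begin{proposition}\label{prop:paths}
Let $H$ be a finite graph with no $W$-cross. Let $Y\supseteq W$ be minimal under inclusion
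among the vertex sets for which every component of $H-Y$ has at most three neighbours.
Then $H_Y$ can be drawn in the disk.
\end{proposition}

Such a $Y$ exists, since the whole vertex set has the required property.

\subsection{Five copies.}
Let $\widehat G$ be obtained from $G$ by replacing each non-Ising vertex $v$ with five
pairwise adjacent copies, one of which is $v$ itself. A vertex of Ising type is its own
only copy. Copies of distinct vertices are adjacent when the originals are.

\begin{proof}[Proof of Theorem \ref{thm:pf}]
Two disjoint paths of $\widehat G$ project to walks in $G$ that share no vertex of Ising
type. By \eqref{eq:pf} and Lemma \ref{lem:four}, $\widehat G$ therefore has no $W$-cross. Apply
Proposition \ref{prop:paths} to $\widehat G$ and let $Y$ be the resulting set.

\medskip\noindent\textbf{Step 1: the planar graph.}
Let $v$ be a non-Ising vertex. Since $K_5$ is not planar, some copy of $v$ lies outside $Y$,
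in a component $X$ of $\widehat G-Y$. All copies of $v$ have the same closed neighbourhood,
so
\begin{equation}\label{eq:inside}
\text{every copy of $v$, and every neighbour of such a copy, lies in $X\cup N(X)$.}
\end{equation}
Suppose that a copy $v'$ lay in $Y\setminus W$. Removing it from $Y$ would turn $X$ into the
component $X\cup\{v'\}$, with neighbours $N(X)\setminus\{v'\}$, and leave the other components
unchanged. This contradicts minimality. Thus $U=Y\setminus W$ consists of vertices of $G$ of
Ising type. The graph $G'=G_Y$ is a subgraph of $\widehat G_Y$, so it can be drawn in the
disk.

\medskip\noindent\textbf{Step 2: the Ising model.}
We split $G$ into edge-disjoint \emph{pieces}. Each component $X$ of $\widehat G-Y$ gives a
piece with vertex set $(X\cup N(X))\cap V$. Assign each edge of $G$ to one of these pieces
containing both its ends, if there is one. Every remaining edge has both ends in $Y$, and
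we make it a piece by itself. Each piece meets $Y$ in at most three vertices.

A vertex outside $Y$ lies in exactly one piece. So does a non-Ising vertex of $W$: by
\eqref{eq:inside}, it is adjacent to only one component, and none of its edges is left
over. Hence pieces overlap only in vertices of $Y$ of Ising type.

Let $H$ be a piece, let $T=V(H)\cap Y$, and let $T_0$ be the set of vertices of Ising type in
$T$. For $I\subseteq W$ put $I_H=(I\cap T)\setminus T_0$. The unnormalised integral of $\vp(I)$
depends on $H$ only through the function
\[
F_I(\vp_{T_0})=\int\vp(I_H)\exp\Big(\beta\sum_{uv\in E(H)}J_{uv}\vp_u\vp_v\Big)
\prod_{v\in V(H)\setminus T_0}\d\lambda_v(\vp_v)
\]
on the discrete cube $\prod_{v\in T_0}\{\pm s_v\}$. This function is determined by its
integrals against the monomials $\vp(B)$, $B\subseteq T_0$. These integrals equal
$Z_H\av{\vp(B\cup I_H)}_H$, where $Z_H$ is the partition function of the piece.

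Now replace $H$ by the Ising model on $H_T$ from Lemma \ref{lem:three}. This multiplies
every $F_I$, including $F_\emptyset$, by the same constant, so no correlation on $W$
changes. Do this for all pieces in turn, adding the couplings of parallel edges. Every
edge of $H_T$ is an edge of $G'$, so the outcome is the required Ising model on $G'$.
\end{proof}

\part{Sharpness}

Fix $\lambda\in\Ec$. For finite sets $S\subseteq\Lambda\subset\Gamma$ we write
$\av\cdot=\av\cdot_{\Lambda,\beta,h}$ and $\av\cdot_S=\av\cdot_{S,\beta,0}$. By convention,
$\av{\vp_x\vp_u}_S=0$ unless $x,u\in S$. We put $M(\beta,h)=\av{\vp_o}_{\Gamma,\beta,h}$.

\section{Correlation inequalities}

\subsection{Griffiths and FKG.}
These are the two results that we quote. Let $\Cc$ be the set of finite products of
functions $f(\vp_v)$, where each $f$ is even or odd, polynomially bounded, and nonnegative
and nondecreasing on $[0,\infty)$. The \emph{Griffiths inequalities} \cite{Gin,Syl} state
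that in any spin model
\[
\av F\ge0\quad\text{and}\quad\av{F;F'}\ge0\qquad\text{for }F,F'\in\Cc .
\]
So $\av F$ is nondecreasing in the couplings, the field and the volume. In particular
$|\vp_v|$ is stochastically increasing in these parameters, and Assumption \ref{as:limit}
makes $\vp_v^2$ uniformly integrable in the limits $\Lambda\uparrow\Gamma$ and $h\downarrow0$.
One- and two-point functions therefore converge, monotonically, to those of the limiting
measures.

Call $w$ a \emph{damping} if it is a product of functions $f(\vp_v)$, where each $f$ is even,
bounded, nonnegative, and nonincreasing on $[0,\infty)$. For such a factor $f(0)-f(\vp_v)$
belongs to $\Cc$. Absorbing the factors into the reference measures one at a time, we get
\begin{equation}\label{eq:damp}
\av{Fw}\le\av F\av w\qquad\text{for }F\in\Cc .
\end{equation}
Taking $F=\vp_u\vp_v$ or $F=\vp_v$ shows that $\av w$ is nonincreasing in the couplings and the
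field.

The \emph{FKG inequality} \cite{FKG,KR} concerns a probability density $f\ge0$ with respect
to a product of $\sigma$-finite measures on $\R$. If $f$ satisfies the lattice condition
$f(x\vee y)f(x\wedge y)\ge f(x)f(y)$, then nonnegative increasing functions are positively
correlated under it.

Under $\rho=\rho_v$, the pair $(|\vp^+_v|,|\vp^-_v|)$ has a density proportional to
\[
r(a,b)=e^{-P(a+b)-P(a-b)}\qquad(a,b\ge0).
\]
In the Ising case we take instead $r(a,b)=\one_{a+b=s}$, with counting measure on
$\{0,s\}^2$. In both cases $r$ is symmetric and, as observed in \cite{EHL},
\begin{equation}\label{eq:rr}
r(a,b)\,r(a',b')\le r(a,b')\,r(a',b)\qquad\text{for }a\le a',\ b\le b'.
\end{equation}
This is clear in the Ising case, and when $a'+b'\ge A$. Otherwise extend $g$ to an odd
function, so that $-\partial_a\log r=g(a+b)+g(a-b)$ almost everywhere. By convexity this is
nondecreasing in $b$ for $b\le a$, and also for $b\ge a$, where it equals $g(b+a)-g(b-a)$.
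Integrating in $a$ gives \eqref{eq:rr}.

\subsection{The Simon--Lieb inequality.}
This version of the inequality of \cite{Sim,Lie}, and the random walk proof that we
recall, come from \cite{BFS,BFSo}.

\begin{lemma}\label{lem:SL}
Let $x\in S\subseteq\Lambda$, and let $F=1$ or $F=\vp_z$ with $z\in\Lambda\setminus S$. Then
\[
\av{\vp_xF}\le\sum_{u\in S}\av{\vp_x\vp_u}_S\,\av{\eta_uF},
\qquad\text{where }\eta_u=h+\beta\sum_{v\in\Lambda\setminus S}J_{uv}\vp_v .
\]
\end{lemma}

\begin{proof}
The Ising measure of length $s$ is the limit as $k\to\infty$ of the measures with
$g(y)=ky(y^2-s^2)$ and $A=2s$, so we may assume that $\lambda$ has a potential. Put
$p_0=e^{-P}$ and $p_{k+1}(y)=\int_{|y|}^\infty t\,p_k(t)\,\d t$. Then $yp_k(y)=-p'_{k+1}(y)$, and
\[
p_k(y)=\int_{(0,\infty)^k}\exp\Big(-P\big(\sqrt{y^2+2\tau_1+\dots+2\tau_k}\,\big)\Big)\d\tau .
\]
Since $g(y)/y$ is nondecreasing, $P(\sqrt{\,\cdot\,})$ is convex. Hence $f_k=p_k/p_0$, extended by
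zero for $|y|\ge A$, is a damping. For a walk $\gamma=(\gamma_0,\dots,\gamma_n)$ in $S$ that
visits each $u$ exactly $k_u$ times, define the damping
$w_\gamma=\prod_{i=1}^n\beta J_{\gamma_{i-1}\gamma_i}\prod_uf_{k_u}(\vp_u)$.

Integration by parts in $\vp_u$, for $u\in S$, replaces a factor $\vp_uf_k(\vp_u)$ by
$f_{k+1}(\vp_u)\big(\eta_u+\beta\sum_{v\in S}J_{uv}\vp_v\big)$. Start with the factor $\vp_x$ and
repeat this on each new factor $\vp_v$ with $v\in S$. We obtain
\[
\av{\vp_xF}=\sum_{u\in S}\ \sum_{\gamma:x\to u}\av{w_\gamma\eta_uF}.
\]
To see that no remainder survives, multiply by the partition function. All terms become
power series in $\beta$ with nonnegative coefficients, and the remainder after $n$ steps is
divisible by $\beta^n$. It is therefore bounded by a tail of the convergent series on the
left.

The same procedure in $\av\cdot_S$ with $F=\vp_u$, where the derivative can now fall on $F$,
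gives $\av{\vp_x\vp_u}_S=\sum_{\gamma:x\to u}\av{w_\gamma}_S$. It remains to note that
$\av{w_\gamma\eta_uF}\le\av{w_\gamma}\av{\eta_uF}\le\av{w_\gamma}_S\av{\eta_uF}$ by
\eqref{eq:damp} and the sentence after it.
\end{proof}

Following \cite{DCT}, for finite $S\ni o$ let
$\Phi_\beta(S)=\beta\sum_{u\in S}\sum_{v\in\Gamma\setminus S}J_{uv}\av{\vp_o\vp_u}_S$.

\begin{lemma}\label{lem:equiv}
The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\chi(\beta)<\infty$;
\item $\Phi_\beta(S)<1$ for some finite $S\ni o$;
\item $M(\beta,h)=O(h)$ as $h\downarrow0$.
\end{enumerate}
If they hold and $J$ has finite range, then $\av{\vp_o\vp_x}^+_\beta$ decays exponentially in
$d(o,x)$.
\end{lemma}

\begin{proof}
Under (i), $\Phi_\beta(S)\le\beta\sum_u\av{\vp_o\vp_u}^+_\beta\sum_{v\notin S}J_{uv}$ tends to $0$ as
$S\uparrow\Gamma$, by dominated convergence. Under (ii), Lemma \ref{lem:SL} with $F=1$ gives
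$M(\beta,h)\le h\sum_u\av{\vp_o\vp_u}_S+\Phi_\beta(S)M(\beta,h)$, which implies (iii). For
$B\subseteq\Lambda$, integrating $\partial_h\av{\vp_o}\ge\sum_{x\in B}\av{\vp_o;\vp_x}$ from $h$ to
$2h$ gives
\[
\sum_{x\in B}\av{\vp_o\vp_x}_{\Lambda,\beta,h}\le M(\beta,2h)/h+|B|\,M(\beta,2h)^2 .
\]
Letting $\Lambda\uparrow\Gamma$, then $h\downarrow0$, then $B\uparrow\Gamma$ shows that (iii) implies
(i).

Suppose that $J$ has finite range and take $S$ as in (ii). Let $L$ exceed the distance from
$o$ to every vertex that lies in $S$ or interacts with it, and let
$a_n=\sup\{\av{\vp_y\vp_z}^+_\beta:d(y,z)\ge n\}$. Then $a_0\le\av{\vp_o^2}^+_\beta$, and Lemma
\ref{lem:SL} with $F=\vp_z$ gives $a_{n+L}\le\Phi_\beta(S)\,a_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

\begin{proposition}\label{prop:AB}
For each $\beta_0>0$ there is $c>0$ such that the following holds for all
$\beta\in(0,\beta_0]$, all $h>0$ and all finite $\Lambda$. With $m_x=\av{\vp_x}$ and
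$m_*=\max_{v\in\Lambda}m_v$,
\begin{equation}\label{eq:AB}
m_x\le h\,\partial_hm_x+\frac{m_*}{c}\,\partial_\beta(\beta m_x)\qquad\text{for all }x\in\Lambda .
\end{equation}
\end{proposition}

\begin{proof}
Add a ghost vertex $\g$ with $\vp^+_\g=1$, and put $\kappa_{uv}=2\beta J_{uv}$ and
$\kappa_{u\g}=2h$. Given $(\vp^+,\vp^-)$, open each pair $uv$ in $\Lambda\cup\{\g\}$ independently
with probability $1-\exp(-2\kappa_{uv}\max(\vp^+_u\vp^+_v,0))$. Let $K\subseteq\Lambda$ be the set
of vertices joined to $\g$ by open pairs, and let $S=\Lambda\setminus K$.

Requiring $uv$ to be closed turns its factor $\exp(\kappa_{uv}\vp^+_u\vp^+_v)$ in \eqref{eq:rot}
into $\exp(-\kappa_{uv}|\vp^+_u\vp^+_v|)$. So, given $K$, the law of $(\vp^+,\vp^-)$ is
proportional to
\begin{equation}\label{eq:cond}
\Theta(\vp^+_K)\,\exp\Big(-\sum_{u\in S}H_u|\vp^+_u|+2\beta(\vp^+,J\vp^+)_S
+2\beta(\vp^-,J\vp^-)_\Lambda\Big)\prod_{v\in\Lambda}\d\rho(\vp^+_v,\vp^-_v),
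\end{equation}
where $H_u=2h+2\beta\sum_{v\in K}J_{uv}\vp^+_v$. The function $\Theta$ vanishes unless $\vp^+>0$ on
$K$. There it equals $\exp(2\beta(\vp^+,J\vp^+)_K+2h\sum_{v\in K}\vp^+_v)$ times the probability
that the open pairs inside $K\cup\{\g\}$ connect that set. Thus $\Theta$ is nondecreasing in
each variable.

\medskip\noindent\textbf{Step 1: outside the cluster.}
We claim that, for all $x,u\in\Lambda$,
\begin{equation}\label{eq:out}
2\,\E[\vp^-_x\vp^-_u\mid K,\vp^+_K]\ge\av{\vp_x\vp_u}_S .
\end{equation}
Write $a=|\vp^+|$ and $b=|\vp^-|$. For $B\subseteq\Lambda$, let $Z_B(b)$ and $\av\cdot_{B,b}$ be the
partition function and expectation of the zero-field Ising model $\eps\in\{\pm1\}^B$ with
couplings $2\beta J_{uv}b_ub_v$. Given $K$, $\vp^+$ and $b$, the mean of $\vp^-_x\vp^-_u$ is
$b_xb_u\av{\eps_x\eps_u}_{\Lambda,b}\ge0$. We may therefore assume that $x,u\in S$. This mean is
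then at least $F(b)=b_xb_u\av{\eps_x\eps_u}_{S,b}$, an increasing function of $b_S$.

Let $\nu$ be the law of $(a_S,b_S)$ for two independent copies of $\av\cdot_S$. By
\eqref{eq:cov}, $2\nu(F)=\av{\vp_x\vp_u}_S$. The density of $\nu$ is proportional to
$Z_S(a)Z_S(b)\prod_{v\in S}r(a_v,b_v)$. By the Griffiths inequalities,
\begin{equation}\label{eq:logZ}
\partial_{b_v}\log Z_B(b)=2\beta\sum_{y\in B}J_{vy}b_y\av{\eps_v\eps_y}_{B,b}
\quad\text{is nondecreasing in }b
\end{equation}
(compare \cite{LO}). Together with \eqref{eq:rr}, this is the lattice condition for $\nu$ in
the variables $(-a_S,b_S)$. By \eqref{eq:cond}, the law of $(a_S,b_S)$ given $K$, $\vp^+_K$ and
$b_K$ has a density with respect to $\nu$ proportional to
\[
\exp\Big(-\sum_{v\in S}H_va_v\Big)\,\frac{Z_\Lambda(b_S,b_K)}{Z_\Lambda(b_S,0)} .
\]
By \eqref{eq:logZ}, this is increasing in $(-a_S,b_S)$. The FKG inequality shows that the
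conditional mean of $F$ is at least $\nu(F)$, which proves \eqref{eq:out}.

\medskip\noindent\textbf{Step 2: on the cluster.}
We claim that, for some $c>0$ independent of $\Lambda$, $h$ and $\beta\le\beta_0$,
\begin{equation}\label{eq:in}
\E[\vp^+_v\mid K]\ge c\qquad\text{whenever }v\in K .
\end{equation}
In the Ising case $\vp^+_v=s$ on $K$, so suppose that $\lambda$ has a potential. Since $P$ is
bounded below, $2P$ also obeys Assumption \ref{as:tails}. Let $\psi$ have the law of $|\vp_o|$
in the infinite-volume model with potential $2P$, inverse temperature $2\beta_0$ and no
field. By Assumption \ref{as:limit}, $\psi$ has a finite mean $\mu$. Moreover $\psi<A$ almost
surely. Indeed, if $A<\infty$, the field acting on a spin is at most $2\beta_0|J|A$ in absolute
value, so its density is at most a constant times $e^{-2P}$, uniformly in the volume. Fix
$b_0<A$ such that $\psi>b_0$ has probability at most $1/4$, and put $R=8\beta_0|J|\mu$.

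We have $r(0,\cdot)=e^{-2P}$, and \eqref{eq:rr} says that $r(t,\cdot)/r(0,\cdot)$ is nonincreasing
for each $t\ge0$. So by \eqref{eq:cond}, the law of $\vp^-$ given $(K,\vp^+)$ is a zero-field
model with potential $2P$ at inverse temperature $2\beta$, reweighted by a damping. The same
is true of $\vp^+_S$ given $(K,\vp^+_K,\vp^-)$. By \eqref{eq:damp}, given $K$, each of $|\vp^-_v|$ and
$|\vp^+_u|$, $u\in S$, is stochastically dominated by $\psi$. With Markov's inequality, it
follows that
\[
|\vp^-_v|\le b_0\qquad\text{and}\qquad R_v:=2\beta\sum_{u\in S}J_{uv}|\vp^+_u|\le R
\]
both hold with conditional probability at least $1/2$.

Now condition on $K$ and on all spins except $\vp^+_v$. By \eqref{eq:cond}, the density of
$t=\vp^+_v$ on $(0,\infty)$ is proportional to $\Theta\,e^{-R_vt}\,r(t,|\vp^-_v|)$. On the event
above, \eqref{eq:rr} shows that its ratio to the fixed density proportional to
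$e^{-Rt}r(t,b_0)$ is nondecreasing in $t$, the ratio being read as $\infty$ for $t\ge A-b_0$. So
its mean is at least the mean of the fixed density. Calling that positive number $2c$, we
obtain \eqref{eq:in}.

\medskip\noindent\textbf{Step 3: averaging the Simon--Lieb inequality.}
The law \eqref{eq:cond} is invariant under $\vp^+_S\mapsto-\vp^+_S$, so in the expectations below
$\vp^+_v$ may be replaced by $\vp^+_v\one_{v\in K}\ge0$. Using \eqref{eq:cov}, then \eqref{eq:out},
then \eqref{eq:in}, we find
\begin{align*}
m_x&=\E[\vp^+_x]\ge c\,\P(x\in K),\\
\partial_hm_x&=2\sum_{u}\E[\vp^-_x\vp^-_u]\ge\E\sum_{u\in S}\av{\vp_x\vp_u}_S,\\
\partial_\beta m_x&=2\sum_{u}\sum_{v}J_{uv}\E[\vp^-_x\vp^-_u\vp^+_v]
\ge c\,\E\sum_{u\in S}\sum_{v\in K}J_{uv}\av{\vp_x\vp_u}_S .
\end{align*}
For every value of $K$, Lemma \ref{lem:SL} with $F=1$ gives
\[
m_x\le m_*\one_{x\in K}+\sum_{u\in S}\av{\vp_x\vp_u}_S\Big(h+\beta m_*\sum_{v\in K}J_{uv}\Big).
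\]
Taking the expectation over $K$ yields \eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
In Lemma \ref{lem:equiv}, condition (i) is preserved when $\beta$ decreases, while (ii) is an
open condition that holds at $\beta=0$. So the conditions hold exactly on an interval
$[0,\beta_c)$ with $\beta_c\in(0,\infty]$. Only the bound on the magnetisation is left, and we may
assume that $\beta_c<\infty$.

Take $c$ from Proposition \ref{prop:AB} with $\beta_0=2\beta_c$. Let $\beta=\beta_c+\delta$ with
$0<\delta\le\beta_c$, and suppose that $\beta M(\beta,h)<c\delta$ for some $h>0$. For finite $\Lambda$
and $t\in(0,1]$ set
\[
y_x(t)=(\beta_c+t\delta)\,\av{\vp_x}_{\Lambda,\beta_c+t\delta,\,th},\qquad
z(t)=\max_{x\in\Lambda}y_x(t)/t .
\]
Then $z(1)<c\delta$. Wherever $z(t)\le c\delta$, multiplying \eqref{eq:AB} by $\beta_c+t\delta$ and
using $\partial_\beta(\beta m_x)\ge0$ gives
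\[
y_x(t)\le th\,\partial_h(\beta m_x)+t\delta\,\partial_\beta(\beta m_x)=t\,y_x'(t),
\]
with the partial derivatives evaluated at $(\beta_c+t\delta,th)$. So on any interval $[t_0,1]$
where $z\le c\delta$, every $y_x(t)/t$ is nondecreasing, and hence $z\le z(1)<c\delta$ there. By
continuity, $z<c\delta$ on all of $(0,1]$.

It follows that $\beta_c\av{\vp_o}_{\Lambda,\beta_c,th}\le c\delta t$ for every $\Lambda\ni o$. This is
condition (iii) at $\beta_c$, a contradiction. Therefore
$\av{\vp_o}^+_\beta\ge c(\beta-\beta_c)/\beta$ for $\beta_c\le\beta\le2\beta_c$. For larger $\beta$,
monotonicity gives $\av{\vp_o}^+_\beta\ge c/2$, so the theorem holds with the constant $c/2$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:paths}}\label{app}

The proof below combines the tripods of Robertson and Seymour \cite{RS} with Tutte's
extremal choice of a non-separating path \cite{Tut}. Other self-contained proofs of the
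two paths theorem are given in \cite{KTW,HP}, and one by edge contraction in \cite{EHL}.

Vertices of $W$ are called \emph{terminals}. A \emph{$W$-path} joins two distinct terminals and
contains no others. We call a graph \emph{reduced} if every nonempty set of non-terminals
has at least four neighbours.

The graph $H_Y$ of Proposition \ref{prop:paths} has no $W$-cross. Indeed, each of its edges
is an edge of $H$ or can be routed through a component of $H-Y$. Two disjoint paths of $H_Y$
cannot be routed through the same component, as it would then have four neighbours. So a
cross in $H_Y$ would give one in $H$.

The graph $H_Y$ is also reduced. Suppose that a nonempty $X\subseteq Y\setminus W$ had at most
three neighbours in $H_Y$. A component of $H-(Y\setminus X)$ that meets $X$ has all its
neighbours among these, and every other component is a component of $H-Y$. This
contradicts the minimality of $Y$.

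It is therefore enough to prove that \emph{a reduced graph $H$ with no $W$-cross can be drawn
in the disk}. A \emph{tripod} consists of two disjoint connected sets $A,B$ of non-terminals
and three disjoint paths $L_1,L_2,L_3$ avoiding $A\cup B$, its \emph{legs}. The leg $L_i$ starts
at a vertex $x_i$ adjacent to both $A$ and $B$, and ends at a terminal.

\begin{lemma}\label{lem:tripod}
A reduced graph with a tripod has a $W$-cross.
\end{lemma}

\begin{proof}
Take a tripod whose legs have least total length, so that each leg contains just one
terminal. The component of $H-\{x_1,x_2,x_3\}$ containing $A$ has at most three neighbours,
so it contains a terminal. Hence there is a shortest path in $H-\{x_1,x_2,x_3\}$ from
$A\cup B$ to $W\cup L_1\cup L_2\cup L_3$. Say that it runs from $A$ to $z$, and add its inner
vertices to $A$.

If $z$ were on a leg, moving the part of that leg before $z$ into $B$ would give a tripod
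with shorter legs. So $z$ is a fourth terminal. Among these four terminals, let the end of
$L_1$ be the one opposite to $z$ in the cyclic order. A path from $z$ through $A$ and along
$L_1$, and a path that joins $L_2$ to $L_3$ through $B$, form a cross.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Let $H$ be reduced with no $W$-cross. We use induction on the number of vertices plus
edges, the empty graph being trivial. An isolated terminal can be deleted and put back on
the boundary afterwards, so assume that there is none. Since $H$ is reduced, $W$ is nonempty
and each terminal is an end of a $W$-path. We shall find a path that can be laid along the
boundary.

\medskip\noindent\textbf{Step 1: some $W$-path joins consecutive terminals.}
Take a $W$-path from $v_i$ to $v_j$ with $j-i>0$ least. If $j>i+1$, a $W$-path from $v_{i+1}$ must
end outside $\{v_i,\dots,v_j\}$. As there is no cross, the two paths meet. Their union then
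contains a $W$-path from $v_i$ to $v_{i+1}$, a contradiction. Put $a=v_i$, $b=v_{i+1}$ and
$R=W\setminus\{a,b\}$.

\medskip\noindent\textbf{Step 2: choice of the path.}
For a path $\gamma$ from $a$ to $b$ in $H-R$, let $C(\gamma)$ be the set of vertices connected to $R$
in $H-V(\gamma)$. Choose $\gamma$ with $C=C(\gamma)$ largest, and let
$F=\{a,b\}\cup N(C)\subseteq V(\gamma)$. Any path $\gamma'$ from $a$ to $b$ in $H-C$ has
$C(\gamma')\supseteq C$, so by maximality it contains all of $F$.

A component of $H-C-F$ would contain no terminal and have all its neighbours in $F$. There
would be at least three of them. A detour through the component, from the first to the
last along $\gamma$, would then miss a vertex of $F$. Hence $V(H)=C\cup F$ and $V(\gamma)=F$. We
conclude that $\gamma$ has no chord, and that every vertex off $\gamma$ is connected to $R$ in
$H-V(\gamma)$.

\medskip\noindent\textbf{Step 3: enlarging the boundary.}
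Form $W'$ by inserting the inner vertices of $\gamma$, in order, between $a$ and $b$. We claim
that there is no $W'$-cross. Otherwise take a shortest one. Both its paths are $W'$-paths,
since an inner vertex in $W'$ would split a path into two parts, one of which still forms
a cross with the other path. Consider how many of the four ends lie on $\gamma$.

If at most two do, prolonging the paths along $\gamma$ to $a$ and $b$ gives a $W$-cross, which is
impossible.

Suppose that all four do, in the order $p_1,p_2,p_3,p_4$, with $Q$ joining $p_1$ to $p_3$ and $Q'$
joining $p_2$ to $p_4$. As $\gamma$ has no chord, both have inner vertices. Take a shortest path
in $H-V(\gamma)$ from these inner vertices to $R$. By symmetry we may assume that it starts on
$Q'$. Diverting $Q'$ along it gives a cross of $W'$-paths with exactly three ends on $\gamma$.

So suppose that $p_1,p_2,p_3$ lie on $\gamma$ in this order, that $Q$ joins $p_1$ to $p_3$, and that
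$Q'$ joins $p_2$ to $r\in R$. Again $Q$ has inner vertices. Let $L$ be a shortest path in
$H-V(\gamma)$ from these to $Q'\cup R$, and let $z$ be its last vertex. Put $z'=z$ if $z\in Q'$, and
$z'=r$ otherwise. Let $A$ consist of the vertices of $\gamma$ strictly between $p_1$ and $p_3$ and
those of $Q'$ before $z'$. Let $B$ consist of the inner vertices of $Q$ and the vertices of $L$
before $z$. These are disjoint connected sets that avoid $W$. The set $A$ is adjacent to
$p_1,p_3,z'$, and $B$ is adjacent to $p_1,p_3,z$.
\begin{itemize}
\item If $z\in Q'$, we have a tripod. Its legs run along $\gamma$ from $p_1$ to $a$ and from $p_3$ to
$b$, and along $Q'$ from $z$ to $r$. Lemma \ref{lem:tripod} gives a $W$-cross.
\item Otherwise $z\in R\setminus\{r\}$. Going through $A$ and $B$, we can join $a$ to $r$ and $b$ to $z$
by disjoint paths, and we can also join $a$ to $z$ and $b$ to $r$ by disjoint paths. Since $a$
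and $b$ are consecutive, one of the two pairs is a $W$-cross.
\end{itemize}
Both cases are impossible, and the claim follows.

\medskip\noindent\emph{Conclusion.}
Delete the edges of $\gamma$. With terminals $W'$, the remaining graph is reduced and has no
cross, so by induction it can be drawn in the disk. Draw the edges of $\gamma$ along the
boundary arc from $a$ to $b$, and enlarge the disk slightly along that arc. This is the
required drawing of $H$.
\end{proof}

\end{document}
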